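# Honest variable selection in logistic regression with the optimal sample size, via corrected $\ell_1$ and $\ell_1+\ell_2$ penalization

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study exact recovery, at confidence $1-\delta$, of the $k^*$ relevant variables among $M$ in logistic regression. For general designs, the available guarantees require a sample size at least quadratic in $k^*$. We show that $n\gtrsim k^*\log(M/\delta)$ observations and coefficients of size $\sqrt{\log(M/\delta)/n}$ suffice for every sub-Gaussian design whose Fisher information is well conditioned on sparse vectors. No coherence or irrepresentability condition is used, and both orders are minimax optimal. The method is the Lasso or the elastic net, followed by a polynomial-time bias correction of logarithmic order. Some correction is necessary. There are orthonormal designs on which the Lasso and the elastic net fail, for all tuning parameters, whenever $k^*\log M\ll n\ll k^{*2}\log M$. Even maximum likelihood on the true variables can get a sign wrong under our assumptions.

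## 1. Introduction

Let $(\mathbf X_i,Y_i)$, $1\le i\le n$, be independent copies of $(\mathbf X,Y)\in\mathbb R^M\times\{0,1\}$, where
$$\mathbb P(Y=1\mid \mathbf X)=g(\beta^{*\prime}\mathbf X),\qquad g(z)=e^z/(1+e^z).$$
Let $I^*$ be the support of $\beta^*$ and $k^*$ its size. Bunea [3] asked which designs, signal strengths and tuning parameters give $\mathbb P(\widehat I=I^*)\ge1-\delta$ in finite samples.

Her main result for this model, Theorem 3.7 of [3], says that the Lasso and the elastic net succeed once the nonzero coefficients exceed a multiple of $\sqrt{\log((M\vee n)/\delta)/n}$. It assumes bounded covariates and $|\beta^*|_1\le D$. It also requires the correlations involving a true variable, both plain and weighted, to be at most $d/k^*$, with $d$ exponentially small in $D$. For fixed $D$, the two assumptions on $\beta^*$ already force $n\gtrsim k^{*2}\log M$.

In linear regression, a sample of order $k^*\log M$ is now known to suffice [22], and the coherence assumption can be dropped [13, 23, 24]. In logistic regression with a general design, all later results known to us still need at least $k^{*2}$ observations. We review them in Section 3. The difficulty is the curvature of $g$. A Euclidean error $\varepsilon$ can move a single coordinate by $\varepsilon^2$, and $\varepsilon^2\gtrsim k^*/n$.

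We remove the quadratic requirement. One consequence, Corollary 3.4, is the following.

> If $\mathbf X$ is sub-Gaussian with a well conditioned second moment matrix, and the *Euclidean* norm of $\beta^*$ is bounded, then the single condition $\min_{j\in I^*}|\beta_j^*|\ge C\sqrt{\log(2M/\delta)/n}$ allows $I^*$ to be found in polynomial time with probability at least $1-\delta$.

Section 2 states the design conditions and constructs a correction of the penalized estimate that is accurate in every fixed direction. Section 3 contains the main result, Theorem 3.3, together with a matching lower bound and the negative results for uncorrected estimates. Section 4 discusses the scope of the results. The longer proofs are in Appendix A and auxiliary lemmas are in Appendix B.

### 1.1. Notation

Throughout, $M\ge2$, $0<\delta\le1/2$, and $K$ is a given integer with $1\vee k^*\le K\le M$. Set
$$t=\log(2M/\delta),\qquad r=\sqrt{t/n}.$$
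The Euclidean norm of $a$ is $|a|$. The vector $a_T$ agrees with $a$ on $T$ and vanishes elsewhere, and $|a|_{(m)}=\max_{|T|\le m}|a_T|$. A vector is $s$-sparse if it has at most $s$ nonzero entries. We write $[z]_\tau$ for the point of $[-\tau,\tau]$ nearest to $z$, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_x$ for the $L^x$ norm. Unless stated otherwise, $C,c,C_0,c_1,\dots$ are positive constants depending only on the number $\kappa$ defined below.

## 2. Error bounds for the penalized and the corrected estimates

### 2.1. Conditions on the design

Both conditions refer to a sparsity level $s$ and are required for all $s$-sparse unit vectors $u$.

*Condition Moment.* For some $B\ge1$ and all integers $q\ge1$, $\ \mathbb E(u'\mathbf X)^{2q}\le q!\,B^{2q-2}$.

*Condition Fisher.* For some $\kappa>0$, $\ \mathbb E\,g'(\beta^{*\prime}\mathbf X)(u'\mathbf X)^2\ge\kappa$.

The case $q=1$ fixes the scale and implies $\kappa\le1/4$. Interpolating odd moments between even ones and using Hölder's inequality, we obtain for $s$-sparse $u_1,\dots,u_q$
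$$\mathbb E\prod_{i=1}^q|u_i'\mathbf X|\le\sqrt{q!}\,B^{q-2}\prod_{i=1}^q|u_i|,\qquad q\ge2.\tag{2.1}$$

**Lemma 2.1.** *Let $s\ge k^*$ and $L\ge1$. Suppose that $0<\kappa_0\le\mathbb E(u'\mathbf X)^2\le1$ for all $s$-sparse unit $u$. Then both conditions hold in each of the following cases.*

1. *$\mathbb E\exp\{(u'\mathbf X)^2/L^2\}\le2$ for these $u$, and $|\beta^*|\le D$. Here $B=L^2$ and $\kappa=\frac{\kappa_0}2g'(2BD/\sqrt{\kappa_0})$.*
2. *$|\mathbf X|_\infty\le L$ and $|\beta^*|_1\le D$. Here $B=L\sqrt s$ and $\kappa=\kappa_0g'(LD)$.*

*Proof.* In case 1, $\mathbb E(u'\mathbf X)^{2q}\le q!L^{2q}\le q!B^{2q-2}$ for $q\ge2$. Moreover,
$$\mathbb E(u'\mathbf X)^2\mathbf 1\{|\beta^{*\prime}\mathbf X|>z\}\le2B^2D^2/z^2,$$
which equals $\kappa_0/2$ at $z=2BD/\sqrt{\kappa_0}$. In case 2, use $|u'\mathbf X|\le L\sqrt s$ and $|\beta^{*\prime}\mathbf X|\le LD$. $\square$

### 2.2. A Euclidean ball for the $\ell_1$ and $\ell_1+\ell_2$ penalized estimates

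Let $\mathcal L(\beta)$ be the average of $\log(1+e^{\beta'\mathbf X_i})-Y_i\beta'\mathbf X_i$ over the first $\lfloor n/2\rfloor$ observations, and let
$$\widetilde\beta\in\arg\min_\beta\ \mathcal L(\beta)+\lambda_1|\beta|_1+\lambda_2|\beta|^2.\tag{2.2}$$
We take $\lambda_1=C_0r$ and any $\lambda_2\ge0$ with $\lambda_2|\beta^*|_\infty\le\lambda_1/8$. The choice $\lambda_2=0$ gives the Lasso. The pilot estimate $\beta^0$ keeps the $K$ entries of $\widetilde\beta$ of largest modulus. The next bound is of a standard type, and we prove it to cover our conditions.

**Proposition 2.2.** *Assume both conditions for some $s\ge2^{12}K/\kappa$. If $C_0$ is a large enough absolute constant and $B^2sr^2\le c$, then*
$$\mathbb P\big(|\beta^0-\beta^*|\le40\lambda_1\sqrt K/\kappa\big)\ge1-\delta/2.$$

### 2.3. A correction that is accurate in each fixed direction

#### 2.3.1. An exponential criterion

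We now regard $\beta^0$ as fixed. Put
$$\theta^*=\beta^*-\beta^0,\qquad p_0=g(\beta^{0\prime}\mathbf X),\qquad R=Y-p_0,\qquad W=Y(1-p_0).$$
Define the convex function
$$Q(\theta)=\mathbb E\{We^{-\theta'\mathbf X}+(W-R)\theta'\mathbf X\},\qquad -\nabla Q(\theta)=\mathbb E\,\mathbf X\{R+W(e^{-\theta'\mathbf X}-1)\}.$$
This is a reweighted form of the calibration loss of [20], and is related to interaction screening [21]. Unlike the logistic loss, it has an everywhere convergent Taylor series.

**Lemma 2.3.** *Assume both conditions, and let $\theta,\theta^*$ be $s$-sparse with norms at most $\kappa/(4B)$. Then $\nabla Q(\theta^*)=0$, and $\kappa/2\le u'\nabla^2Q(\theta)u\le2$ for all $s$-sparse unit $u$.*

*Proof.* Let $p=g(\beta^{*\prime}\mathbf X)$. The first claim follows from $p(1-p_0)e^{-\theta^{*\prime}\mathbf X}=p_0(1-p)$.

Next, $\nabla^2Q(\theta)=\mathbb EWe^{-\theta'\mathbf X}\mathbf X\mathbf X'$ and $\mathbb E(W\mid\mathbf X)\ge p(1-p)e^{-|\theta^{*\prime}\mathbf X|}$. By $e^{-z}\ge1-z$ and (2.1), the quadratic form is at least $\kappa-\frac{\sqrt6}4B(|\theta|+|\theta^*|)\ge\kappa/2$. It is at most $1+\sum_{q\ge1}\sqrt{(q+2)!}\,(B|\theta|)^q/q!\le2$. $\square$

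For a set $T$, let $\theta^T$ minimize $Q$ over the vectors supported on $T$. Our target is
$$a^T=\theta^T-\nabla Q(\theta^T).$$
On $T$ it gives the fitted coefficients, and off $T$ it gives the scores of the omitted variables.

#### 2.3.2. The corrected estimator

We expand $a^T$ in a series of multilinear terms. Within each term, different factors are estimated from different observations. Put
$$\rho=1-\kappa/16,\qquad A=256/\kappa,\qquad \alpha_j=\rho^j(1+\kappa j/32)^{-2}.$$
The estimator has three parameters: an order $\Lambda$, a confidence exponent $x$ and a radius $\varepsilon$.

Fix $l\le\Lambda$. Cut the second half of the sample into batches $1,\dots,l$ of size $b=\lfloor\lceil n/2\rceil/l\rfloor$. For an interval $J\subseteq\{1,\dots,l\}$, let $\widehat{\mathbb E}_J$ be the average over the last batch of $J$, and let $J^-$ be $J$ without that batch. We define $\widehat a_J$ and $U_J=(\widehat a_J)_T$ recursively.

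If $|J|=1$, set $\widehat a_J=\widehat{\mathbb E}_JR\mathbf X$. If $|J|=j\ge2$, set
$$\widehat a_J=U_{J^-}+\widehat{\mathbb E}_J\,W\mathbf X\big\{-U_{J^-}'\mathbf X+[\xi_J(\mathbf X)]_{\tau_j}\big\},\tag{2.3}$$
where
$$\xi_J(\mathbf X)=\sum_{q\ge2}\frac{(-1)^q}{q!}\sum_{J_1,\dots,J_q}\prod_{i=1}^qU_{J_i}'\mathbf X,\qquad \tau_j=8AB\varepsilon^2\alpha_{j-1}\sqrt{b/x}.$$
The inner sum runs over the partitions of $J^-$ into consecutive nonempty intervals $J_1<\dots<J_q$.

Finally, let $\widehat a^T$ be the sum over $l=1,\dots,\Lambda$ of the vectors $\widehat a_{\{1,\dots,l\}}$. The same half sample is cut afresh for each $l$.

**Theorem 2.4.** *Assume both conditions and $|T\cup\operatorname{supp}\theta^*|\le s$. Let $x\ge1$, $\Lambda\ge1$ and*
$$C_1\Big(|\theta^*|+\sqrt{(s+x)\Lambda/n}\Big)\le\varepsilon\le c_1/B.\tag{2.4}$$
*Then $\theta^T$ exists and is unique, and $|a^T|_{(s)}\le C\varepsilon$. For each $s$-sparse unit vector $v$,*
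$$\mathbb P\Big(|v'(\widehat a^T-a^T)|>C\big(\sqrt{x/n}+\varepsilon\rho^\Lambda\big)\Big)\le8\Lambda^3e^{-x}.$$

*Remark 1.* The dimension enters the error only through $\varepsilon\rho^\Lambda$. An order $\Lambda$ logarithmic in the dimension therefore removes it.

*Remark 2.* The partitions need not be enumerated. Let $\mathsf U$ be the strictly upper triangular matrix whose $(i,i'+1)$ entry is $-U_{[i,i']}'\mathbf X$, for $[i,i']\subseteq J^-$. Then $\xi_J(\mathbf X)$ is the upper right entry of $e^{\mathsf U}-I-\mathsf U$.

*Remark 3.* Estimating Taylor terms from independent pieces of data is an established idea. See [18] for higher-order influence functions and [4, 7] for smooth functionals, and see [8] for ordering indices to make the computation feasible. The results of [4] include high-dimensional linear regression and precision matrices. For $Z$-estimators in dimension $d$, including logistic regression, the jackknife reaches $n\gtrsim d^{3/2}$ [12]. Theorem 2.4 treats an implicitly defined nonlinear parameter in nearly linear dimension. It also gives sub-Gaussian deviations at very small error probabilities, which will allow us to search over $T$.

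## 3. Correct subset selection

For $\ell_1$ penalized logistic regression, Ravikumar, Wainwright and Lafferty [17] need $n\gtrsim k^{*2}\log M$ under irrepresentability of the sample Fisher information. They need $n\gtrsim k^{*3}\log M$ under its population version. Bach [1] and Li et al. [11] also assume irrepresentability, and need at least $k^{*2}\log M$ observations.

Nonconvex penalties remove irrepresentability by reproducing the maximum likelihood estimate on $I^*$ [5, 6, 13]. The result closest to ours is Corollary 3 of Loh and Wainwright [13]. It detects coefficients of order $\sqrt{\log M/n}$ when $n\gtrsim k^{*3}\log M$ and the inverse Fisher information on $I^*$ has bounded absolute row sums. The logistic bounds of Fan, Xue and Zou [6] are informative only for $n\gtrsim k^{*2}$. The Bayesian results of [10] require $k^{*3}\log M=o(n)$. A sample size linear in $k^*$ is known for Gaussian designs under irrepresentability [15], by an argument that relies on Gaussianity.

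Our procedure alternates additions and deletions, in the manner of [14, 24]. Put
$$N=\lceil(8/\kappa)\log(800/\kappa)\rceil,\qquad s=\lceil(N+3)\vee(2^{12}/\kappa)\rceil K,\qquad\lambda=C_4r.\tag{3.1}$$
For $1\le m\le K$, let $\widehat a^{T,m}$ be the estimator of Section 2.3.2 with
$$x=C_2mt,\qquad\Lambda=\lceil(16/\kappa)\log(2K/m)\rceil,\qquad\varepsilon=C_3\sqrt K\,r.\tag{3.2}$$

Let $S_0=\operatorname{supp}\beta^0$ and start from $T=S_0$. For $m=K,\lfloor K/2\rfloor,\lfloor K/4\rfloor,\dots,1$, perform the following round.

1. Repeat $N$ times: add to $T$ the $m$ indices $j\notin T$ with the largest $|\widehat a_j^{T,m}|$, or all remaining indices if there are fewer than $m$.
2. Replace $T$ by $S_0\cup\{j\in T:|\widehat a_j^{T,m}|>\lambda\}$.

At the end, form $\beta^0+(\widehat a^{T,1})_T$ and set its entries of modulus at most $\lambda$ to zero. Call the result $\widehat\beta$ and its support $\widehat I$. After (2.2), the cost is $nM$ times a power of $\log(2K)$.

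### 3.1. Inclusion of the variables missed by the pilot

Let $T^*=S_0\cup I^*$ and $\mathcal T_m=\{T\supseteq S_0:|T\triangle T^*|\le(N+1)m\}$. These classes shrink as $m$ decreases, so every round can reuse the same data.

**Lemma 3.1.** *There are constants $C_2,\dots,C_5$ with the following property. Assume both conditions with $s$ as in (3.1), and let $n\ge C_5B^2Kt$. Then, with probability at least $1-\delta$, we have $|\theta^*|\le\lambda\sqrt K$ and, for all $m\le K$ and $T\in\mathcal T_m$,*
$$|\theta^*|\vee|a^T|_{(s)}\le\frac\kappa{8B},\qquad|\widehat a^{T,m}-a^T|_{(m)}\le d_m:=\frac{\kappa\lambda\sqrt m}{80}.\tag{3.3}$$

**Proposition 3.2.** *On the event of Lemma 3.1, suppose that round $m$ starts from a set $T\supseteq S_0$ with*
$$|T\triangle T^*|\le m,\qquad|\theta^*_{T^c}|\le\lambda\sqrt m.\tag{3.4}$$
*Then the set $T$ obtained after step 1 satisfies $|(\widehat a^{T,m})_T-\theta^*|_{(m)}\le\lambda\sqrt m/5$.*

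### 3.2. Exact selection

**Theorem 3.3.** *Assume Conditions Moment and Fisher with $s$ as in (3.1). Suppose that*
$$n\ge C_5B^2K\log(2M/\delta)\qquad\text{and}\qquad\min_{j\in I^*}|\beta_j^*|\ge2C_4\sqrt{\frac{\log(2M/\delta)}n},$$
*where $C_4,C_5$ depend only on $\kappa$. Then, for either the $\ell_1$ or the $\ell_1+\ell_2$ pilot, with probability at least $1-\delta$,*
$$\widehat I=I^*,\qquad\operatorname{sign}\widehat\beta=\operatorname{sign}\beta^*,\qquad|\widehat\beta-\beta^*|_\infty\le\frac{C_4}{10}\sqrt{\frac{\log(2M/\delta)}n}.$$

When $\beta^*$ has bounded norm, the signal condition implies the sample size condition, and no bound on $k^*$ has to be supplied.

**Corollary 3.4.** *Suppose that case 1 or case 2 of Lemma 2.1 holds with $s=M$. There are a constant $C^*=C^*(\kappa_0,L,D)$ and a choice of $K$, not depending on $k^*$, such that*
$$\min_{j\in I^*}|\beta_j^*|\ge C^*r\quad\Longrightarrow\quad\mathbb P(\widehat I=I^*)\ge1-\delta.$$

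*Proof.* In case 1, take $K=M\wedge\lfloor D^2/(C^*r)^2\rfloor$. Then $k^*\le K$ and $B^2Kr^2\le L^4D^2/C^{*2}$.

In case 2, take $K=M\wedge\lfloor D/(C^*r)\rfloor$ and apply Lemma 2.1 at the level $s$ of (3.1). Then $k^*\le K$ and $B^2Kr^2\le CL^2D^2/C^{*2}$.

In both cases Theorem 3.3 applies for large $C^*$. If $K=0$, then $I^*$ is empty and we output the empty set. $\square$

*Remark.* Case 2 has the boundedness assumptions of [3], with eigenvalue bounds in place of both coherence conditions. Case 1 allows $k^*$ to be of order $n/\log(M/\delta)$, whereas [3] allows at most the square root of this.

### 3.3. Optimality, and the limits of the uncorrected estimates

A standard testing argument shows that the orders in Theorem 3.3 cannot be improved when $B$ and $\kappa$ are fixed.

**Proposition 3.5.** *Let $\mathbb EX_j^2\le1$ for all $j$, and let $\beta$ have a support $I$ of size $k<M$. Suppose that a selector is correct with probability at least $1-\delta$ at $\beta$ and at each $\beta+ae_j$, $j\notin I$, where $e_j$ is the $j$th coordinate vector. Then*
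$$na^2/8\ge(1-\delta)\log\{(M-k)/\delta\}-\log2.$$

*Proof.* Call the corresponding laws $P_0$ and $P_j$. The events $\{\widehat I=I\cup\{j\}\}$ are disjoint and have total $P_0$-probability at most $\delta$. So one of them has $P_0$-probability at most $\delta/(M-k)$ and $P_j$-probability at least $1-\delta$. By data processing, $\mathrm{KL}(P_j\|P_0)$ is at least the right side. Since $g'\le1/4$, it is at most the left side. $\square$

Thus, for $k\le M/2$ and large $M/\delta$, every method needs $a\gtrsim r$. Taking all nonzero coefficients equal to $D/\sqrt{k+1}$ shows that $n\gtrsim k\log(M/\delta)/D^2$ is necessary as well.

The next result shows that a sharper analysis of the earlier estimators could not have given Theorem 3.3.

**Theorem 3.6.** *In each part below, the models satisfy case 1 of Lemma 2.1 for $s=M$ with absolute constants, and the estimators use all $n$ observations.*

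1. *Let $M\ge2k$, $k\log M/n\to0$ and $k^2\log M/n\to\infty$. There are models with $\mathbb E\mathbf X\mathbf X'=I$, with $k$ nonzero coefficients equal to $k^{-1/2}$, and with $\mathbb E g'(\beta^{*\prime}\mathbf X)X_jX_{j'}=0$ for $j\in I^*$, $j'\notin I^*$, for which the following holds. For all deterministic sequences $\lambda_1>0$ and $\lambda_2\ge0$, the probability that a solution of (2.2) has support $I^*$ tends to zero.*
2. *Let $k=\lfloor n^{3/5}\rfloor$ and $M=2k$. There are models with $k^*=k$ and $\min_{j\in I^*}|\beta_j^*|=n^{-9/20}$ in which the maximum likelihood estimate on $I^*$ has a wrong sign with probability tending to one.*

In both examples, Theorem 3.3 with $K=k$ and $\delta=1/M$ recovers all signs with probability tending to one.

## 4. Conclusions

For well conditioned sub-Gaussian designs, exact selection in logistic regression has the same orders of sample size and signal strength as in linear regression. The quadratic sample size in [1, 3, 11, 17] is a real limitation of the Lasso and the elastic net, even under perfect irrepresentability. Correcting these estimates removes it.

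Our result has three restrictions.

- The design is random, and the proof uses independence between batches.
- The sparse eigenvalue bounds also constrain correlations among irrelevant variables, which the coherence conditions of [3] leave free. In this respect the two sets of assumptions are not nested.
- The tuning uses $\kappa$ and $B$, and the constants are not optimized for practical use.

## Appendix A

*Proof of Proposition 2.2.* By Lemma B.1 and a union bound, $|\nabla\mathcal L(\beta^*)|_\infty\le\lambda_1/4$ with probability at least $1-\delta/4$. On this event, $|\nabla\mathcal L(\beta^*)+2\lambda_2\beta^*|_\infty\le\lambda_1/2$. Work also on the event of Lemma B.2 with $h=20\lambda_1\sqrt K/\kappa$.

Suppose that $|\widetilde\beta-\beta^*|>h$. By convexity, there is a $u$ with $|u|=h$ such that the criterion at $\beta^*+u$ is no larger than at $\beta^*$. By (B.2),
$$\mathcal N(u)^2/3\le\tfrac12\lambda_1\big(3|u_{I^*}|_1-|u_{I^{*c}}|_1\big).$$
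Hence $|u|_1\le4\sqrt Kh$, and Lemma B.2 gives $\kappa h^2/12\le\frac32\lambda_1\sqrt Kh$. This contradicts the choice of $h$. Finally, $\beta^0$ is a best $K$-sparse approximation of $\widetilde\beta$, so $|\beta^0-\beta^*|\le2|\widetilde\beta-\beta^*|\le2h$. $\square$

*Proof of Theorem 2.4.* Put $\omega=AB\varepsilon$. By the choice of $c_1$, it is as small a multiple of $\kappa$ as we need. Let $H=\mathbb EW\mathbf X\mathbf X'$. By Lemma 2.3 and $W\le1$, the $T\times T$ block of $I-H$ has norm at most $1-\kappa/2$. We will also use
$$\sum_{q\ge2}\frac{q\sqrt{(q+1)!}}{q!}\,\omega^{q-1}\le4\omega.\tag{A.1}$$

*Step 1: the population series.* Define $a_1=\mathbb ER\mathbf X$ and $u_j=(a_j)_T$, and for $j\ge2$ let
$$a_j=(I-H)u_{j-1}+\sum_{q\ge2}\frac{(-1)^q}{q!}\sum_{j_1+\dots+j_q=j-1}\mathbb E\,W\mathbf X\prod_{i=1}^qu_{j_i}'\mathbf X,$$
where all $j_i\ge1$. We claim that
$$|u_j|\le\varepsilon\alpha_j,\qquad|a_j|_{(s)}\le3\varepsilon\alpha_j.\tag{A.2}$$
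Since $|\mathbb E(R\mid\mathbf X)|\le|\theta^{*\prime}\mathbf X|/4$, we have $|a_1|_{(s)}\le|\theta^*|/4$. For $j\ge2$, the induction hypothesis, (2.1), Lemma B.3 and (A.1) give
$$|u_j|\le(1-\kappa/2+4\omega)\varepsilon\alpha_{j-1},\qquad|a_j|_{(s)}\le(2+4\omega)\varepsilon\alpha_{j-1}.$$
As $\alpha_j\ge(1-\kappa/8)\alpha_{j-1}$, this proves (A.2).

These estimates hold with absolute values inside the nonlinear terms, so we may sum over $j$ and rearrange. With $a=\sum_ja_j$ and $\theta=a_T$,
$$a=\theta+\mathbb E\,\mathbf X\{R+W(e^{-\theta'\mathbf X}-1)\}=\theta-\nabla Q(\theta).$$
Thus $\nabla Q(\theta)$ vanishes on $T$, and $|a|_{(s)}\le C\varepsilon$. By convexity and Lemma 2.3, $\theta$ is the unique minimizer $\theta^T$. Hence $a=a^T$, and
$$\Big|a^T-\sum_{j\le\Lambda}a_j\Big|_{(s)}\le C\varepsilon\rho^\Lambda.\tag{A.3}$$

*Step 2: moments of $\xi_J$.* Fix $l\le\Lambda$. By (2.4), $b\ge n/(4l)$ and $\sqrt{(s+x)/b}\le2\varepsilon/C_1$. In particular, $B^2(s+x)\le b$.

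Let $\mathcal G_J$ be the event that $|U_{J'}|\le\varepsilon\alpha_{|J'|}$ for all intervals $J'\subseteq J$. It depends only on the batches in $J$. Below, $\mathbb E$ applied to a function of $(\mathbf X,Y)$ integrates over a fresh pair.

Let $|J|=j\ge2$ and $\zeta=8\omega\varepsilon\alpha_{j-1}$, so that $\tau_j=\zeta\sqrt{b/x}$. On $\mathcal G_{J^-}$, for an $s$-sparse unit $v$ and an integer $p\ge0$, Minkowski's inequality, (2.1) and Lemma B.3 give
$$\big(\mathbb E|v'\mathbf X|^p\xi_J^2\big)^{1/2}\le B^{p/2}\varepsilon\alpha_{j-1}\sum_{q\ge2}\frac{\{(2q+p)!\}^{1/4}}{q!}\,\omega^{q-1}.$$
Now $(2q+p)!\le2^pp!\,16^q(q!)^2$ and $\sum_{q\ge2}2^q\omega^{q-1}\le8\omega$. Therefore
$$\mathbb E|v'\mathbf X|^p\xi_J^2\le\sqrt{2^pp!}\,B^p\zeta^2\le2\,p!\,B^p\zeta^2.\tag{A.4}$$

*Step 3: Euclidean control.* By (B.1), outside an event of probability $6le^{-x}$, every batch average $\widehat{\mathbb E}$ satisfies
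$$|(\widehat{\mathbb E}-\mathbb E)R\mathbf X_T|\le\varepsilon/2,\qquad\|(\widehat{\mathbb E}-\mathbb E)W\mathbf X_T\mathbf X_T'\|\le\kappa/8,\qquad\|\widehat{\mathbb E}\mathbf X_T\mathbf X_T'\|\le4.$$
The first bound gives $|U_J|\le\varepsilon\alpha_1$ when $|J|=1$.

For $|J|=j\ge2$, condition on the batches in $J^-$ and suppose that $\mathcal G_{J^-}$ holds. The $b$ values of $[\xi_J]_{\tau_j}^2/\tau_j^2$ in the last batch are independent and lie in $[0,1]$. By (A.4) with $p=0$, their sum has mean at most $x$. By Chernoff's bound, it exceeds $3x$ with probability at most $e^{(e-1)x-3x}\le e^{-x}$.

Outside this event, $\widehat{\mathbb E}_J[\xi_J]^2_{\tau_j}\le3\zeta^2$. Then (2.3) and the Cauchy–Schwarz inequality give
$$|U_J|\le(1-3\kappa/8)\varepsilon\alpha_{j-1}+2\sqrt3\,\zeta\le\varepsilon\alpha_j.$$
Considering a shortest interval that violates its bound, we conclude that
$$\mathbb P(\mathcal G_{\{1,\dots,l\}}^c)\le7l^2e^{-x}.\tag{A.5}$$

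*Step 4: directional control.* Let $\sigma=C'\sqrt{x/b}$, where $C'\ge1$ is a large absolute constant. We show by induction on $j=|J|$ that, for all fixed unit $v$ supported on $T$,
$$\|\mathbf 1_{\mathcal G_J}v'(\widehat a_J-a_j)\|_x\le\sigma\alpha_j.\tag{A.6}$$
For $j=1$ this is Lemma B.1 with $\nu=1$ and $\mu=B$.

For $j\ge2$, put $\Phi(w_1,\dots,w_q)=\mathbb EW(v'\mathbf X)\prod_iw_i'\mathbf X$. Then $v'(\widehat a_J-a_j)=E_1+\dots+E_5$, where
$$\begin{aligned}
E_1&=v'(I-H)(U_{J^-}-u_{j-1}),\\
E_2&=\sum_{q\ge2}\frac{(-1)^q}{q!}\sum_{J_1,\dots,J_q}\big\{\Phi(U_{J_1},\dots,U_{J_q})-\Phi(u_{|J_1|},\dots,u_{|J_q|})\big\},\\
E_3&=-(\widehat{\mathbb E}_J-\mathbb E)\,W(v'\mathbf X)(U_{J^-}'\mathbf X),\\
E_4&=(\widehat{\mathbb E}_J-\mathbb E)\,W(v'\mathbf X)[\xi_J]_{\tau_j},\\
E_5&=\mathbb E\,W(v'\mathbf X)([\xi_J]_{\tau_j}-\xi_J).
\end{aligned}$$
We bound the $L^x$ norm of each term multiplied by the indicator of $\mathcal G_{J^-}\supseteq\mathcal G_J$. By induction, $E_1$ contributes at most $(1-\kappa/2)\sigma\alpha_{j-1}$.

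Each difference in $E_2$ telescopes into $q$ terms
$$\Phi\big(U_{J_1},\dots,U_{J_{i-1}},\,U_{J_i}-u_{|J_i|},\,u_{|J_{i+1}|},\dots,u_{|J_q|}\big)=w'(U_{J_i}-u_{|J_i|}).$$
Here $w$ is supported on $T$ and depends only on the batches before $J_i$. On $\mathcal G_{J_1}\cap\dots\cap\mathcal G_{J_{i-1}}$, (2.1) and (A.2) give
$$|w|\le\sqrt{(q+1)!}\,(B\varepsilon)^{q-1}\prod_{i'\ne i}\alpha_{|J_{i'}|}.$$
These batches are independent of those in $J_i$, so we may condition on them and apply (A.6) to $J_i$ in the direction of $w$. By Lemma B.3 and (A.1), $E_2$ contributes at most $4\omega\sigma\alpha_{j-1}$.

For the remaining terms, condition on the batches in $J^-$.

- For $E_3$, Condition Moment lets us apply Lemma B.1 with $\nu=B\varepsilon\alpha_{j-1}$ and $\mu=B\nu$.
- For $E_4$, (A.4) lets us apply it with $\nu=\sqrt2B\zeta$ and $\mu=B\tau_j$.
- By (A.4), $|E_5|\le\mathbb E|v'\mathbf X|\xi_J^2/\tau_j\le2B\zeta\sqrt{x/b}$.

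Since $B^2x\le b$ and $B\zeta\le8\omega\alpha_{j-1}$, these three terms contribute at most $C''\omega\sigma\alpha_{j-1}$, with $C''$ absolute. The total is at most
$$\{1-\kappa/2+(4+C'')\omega\}\sigma\alpha_{j-1}\le\sigma\alpha_j,$$
which proves (A.6).

For an arbitrary $s$-sparse unit $v$, only the bound on $E_1$ changes. Now $|((I-H)v)_T|\le2$, so (A.6) holds with $3\sigma\alpha_j$ on the right.

*Step 5: summation.* Let $\mathcal G$ be the intersection of the events $\mathcal G_{\{1,\dots,l\}}$ over the $\Lambda$ ways of cutting the sample. By (A.5), $\mathbb P(\mathcal G^c)\le7\Lambda^3e^{-x}$. By Step 4 and Minkowski's inequality,
$$\Big\|\mathbf 1_{\mathcal G}\,v'\Big(\widehat a^T-\sum_{l\le\Lambda}a_l\Big)\Big\|_x\le C\sum_{l\ge1}\alpha_l\sqrt{lx/n}\le C\sqrt{x/n}.$$
Markov's inequality at $e$ times this bound, together with (A.3), completes the proof. $\square$

*Proof of Lemma 3.1.* Condition on the first half of the sample. By Proposition 2.2, outside an event of probability $\delta/2$ we have $|\theta^*|\le C\sqrt Kr$. The classes $\mathcal T_m$ are now fixed, and their members satisfy $|T\cup T^*|\le(N+3)K\le s$.

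We have $|\mathcal T_m|\le(M+1)^{(N+1)m}\le e^{(N+1)mt}$. There is a set $V_m$ of at most $(5M)^m\le e^{2mt}$ unit $m$-sparse vectors such that $|a|_{(m)}\le2\max_{v\in V_m}|v'a|$ for all $a$. Also, $\Lambda\le Ct$ in (3.2). Choose $C_2$ so large that
$$\sum_{m\ge1}8(Ct)^3e^{(N+3-C_2)mt}\le e^{-t}\le\delta/2.$$

Since $m\log(2K/m)\le K$, the parameters (3.2) satisfy $(s+x)\Lambda\le CKt$. We can therefore choose $C_3$ so that the left inequality of (2.4) holds for all $m$. For large $C_5$, $B\varepsilon$ is small enough to give the right inequality of (2.4) and the first bound in (3.3).

Finally, $\rho^\Lambda\le m/(2K)$. Theorem 2.4 and a union bound over $m$, $T$ and $v\in V_m$ give
$$|\widehat a^{T,m}-a^T|_{(m)}\le C(\sqrt{C_2}+C_3)\sqrt m\,r$$
with conditional probability at least $1-\delta/2$. It remains to take $C_4$ large. $\square$

*Proof of Proposition 3.2.* Let $\Delta(T)=Q(\theta^T)-Q(\theta^*)$. All sets visited in step 1 lie in $\mathcal T_m$ and satisfy $|T^*\setminus T|\le m$. By (3.3), Lemma 2.3 applies on every segment used below. It gives
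$$\tfrac\kappa4|\theta^T-\theta^*|^2\le\Delta(T)\le Q(\theta_T^*)-Q(\theta^*)\le|\theta^*_{T^c}|^2.\tag{A.7}$$

Write $a=a^T$. Since $-\nabla Q(\theta^T)=a_{T^c}$, strong convexity also gives
$$\Delta(T)\le|a_{T^*\setminus T}|\,|\theta^T-\theta^*|-\tfrac\kappa4|\theta^T-\theta^*|^2\le|a_{T^*\setminus T}|^2/\kappa.$$
Let $F$ be the set added to $T$. By its definition and (3.3), $|a_F|\ge|a_{T^*\setminus T}|-2d_m$. Hence $|a_F|^2\ge\kappa\Delta(T)/2-4d_m^2$. Evaluating $Q$ at $\theta^T+a_F/2$ gives
$$\Delta(T\cup F)\le\Delta(T)-|a_F|^2/4\le(1-\kappa/8)\Delta(T)+d_m^2.$$
After $N$ additions, (3.4) and (A.7) yield
$$|\theta^T-\theta^*|^2\le\frac4\kappa\Big(e^{-N\kappa/8}\lambda^2m+\frac{8d_m^2}\kappa\Big)\le\frac{\lambda^2m}{100}.$$
The claim follows because $(a^T)_T=\theta^T$ and $d_m\le\lambda\sqrt m/10$. $\square$

*Proof of Theorem 3.3.* Work on the event of Lemma 3.1. Then (3.4) holds at the start, with $T=S_0$ and $m=K$.

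Suppose that it holds at the start of round $m$. Let $\widehat\theta=(\widehat a^{T,m})_T$ after step 1, and let $T'$ be the set after step 2. For $j\notin S_0$ we have $\theta_j^*=\beta_j^*$, which is either zero or of modulus at least $2\lambda$. Therefore
$$|\widehat\theta_j-\theta_j^*|\ge\lambda\vee(|\theta_j^*|/2)\qquad\text{for all }j\in T'\triangle T^*.$$
By Proposition 3.2, there are fewer than $m$ such indices. Summing squares over them and using the proposition again gives
$$|T'\triangle T^*|\le m/25,\qquad|\theta^*_{T'^c}|\le2\lambda\sqrt m/5.$$
For $m\ge2$, this implies (3.4) at level $\lfloor m/2\rfloor$. For $m=1$, it implies $T'=T^*$.

Since $\theta^{T^*}=\theta^*$, (3.3) now gives $|\beta^0+(\widehat a^{T^*,1})_{T^*}-\beta^*|_\infty\le\lambda/10$. Thresholding at $\lambda$ keeps exactly the coordinates in $I^*$, with the correct signs. $\square$

*Proof of Theorem 3.6, part 1.* We construct irrelevant variables that are correlated with the second-order effect of shrinkage. Let $\eta\sim N(0,1)$. For $0\le\vartheta\le1$, put
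$$h_\vartheta(z)=-z^2\int_0^1(1-y)\,g''\big(z-y(1-\vartheta)z\big)\,dy,$$
so that
$$g(z)-g(\vartheta z)=(1-\vartheta)zg'(z)+(1-\vartheta)^2h_\vartheta(z).$$
Each $h_\vartheta$ is odd and bounded, is positive for $z>0$, and has $h_\vartheta'(0)=0$. It is therefore not a linear combination of $z$ and $zg'(z)$.

Consider the space of odd functions in $L^2(N(0,1))$ orthogonal to $z$ and $zg'(z)$. It has finite codimension among the odd functions, so it has an orthonormal basis $f_1,f_2,\dots$ of bounded functions. The map $\vartheta\mapsto h_\vartheta$ is continuous into $L^2$. By compactness, there are absolute constants $i_0$ and $c_0>0$ with
$$\max_{i\le i_0}|\mathbb Ef_i(\eta)h_\vartheta(\eta)|\ge c_0\qquad\text{for all }\vartheta\in[0,1].\tag{A.8}$$

Let the true variables be $G\sim N(0,I_k)$, with coefficient vector $\mathbf e=k^{-1/2}(1,\dots,1)$, and put $\eta=\mathbf e'G$. The other variables are $f_1(\eta),\dots,f_{i_0}(\eta)$ and $M-k-i_0$ independent standard normals. Since $k\to\infty$, this is possible for large $n$. The model has all the stated properties.

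Restrict (2.2) to $I^*$. By strict convexity and permutation symmetry, its population version has a minimizer $\vartheta\mathbf e$, where $0\le\vartheta<1$. Put $\gamma=1-\vartheta$. If $\vartheta>0$, stationarity gives
$$\lambda_1\sqrt k\le\mathbb E\,\eta\{g(\eta)-g(\vartheta\eta)\}\le\gamma/4.\tag{A.9}$$

Let $\vartheta\mathbf e+u$ be the restricted sample minimizer, and let $\widehat p$ be its fitted probabilities. At $\vartheta\mathbf e$, minus the population gradient of the loss is a subgradient of the penalty. The sample gradient differs from the population gradient by $O_P(\sqrt{k/n})$ in norm. Since $g'(\vartheta\eta)\ge g'(\eta)$, (B.2), Lemma B.2 and convexity give $|u|=O_P(\sqrt{k/n})$.

Suppose that the probability of correct selection stays away from zero along a subsequence. Write $\mathbb P_n$ for the sample average. Correct selection requires $|\mathbb P_nX_j(Y-\widehat p)|$ to be at least $\lambda_1$ on $I^*$ and at most $\lambda_1$ off $I^*$.

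With probability tending to one, $|\mathbb P_nG(Y-\widehat p)|\le\|\mathbb P_nGG'\|^{1/2}\le2$. Given the true variables and the responses, the scores of the independent normal variables are independent $N(0,\mathbb P_n(Y-\widehat p)^2/n)$. Moreover, $\mathbb P_n(Y-\widehat p)^2\ge c$ with probability tending to one. As $\lambda_1$ is deterministic, we eventually have
$$c\sqrt{\log M/n}\le\lambda_1\le2/\sqrt k$$
along the subsequence. By (A.9), or directly if $\vartheta=0$, it follows that $\gamma\ge\lambda_1\sqrt k/2$. Since $k\lambda_1\to\infty$ and $\sqrt n\lambda_1\to\infty$,
$$\lambda_1+n^{-1/2}+k/n=o(\gamma^2).$$

Take $f=f_i$ attaining the maximum in (A.8). Taylor's formula gives
$$\mathbb P_nf(\eta)(Y-\widehat p)=\mathbb P_nf(\eta)\{Y-g(\vartheta\eta)\}-u'\mathbb P_nf(\eta)g'(\vartheta\eta)G+O_P(|u|^2).$$
The first term is $\gamma^2\mathbb Ef(\eta)h_\vartheta(\eta)+O_P(n^{-1/2})$. For the second term, note that
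$$\mathbb Ef(\eta)g'(\vartheta\eta)G=\mathbf e\,\mathbb Ef(\eta)\eta\{g'(\vartheta\eta)-g'(\eta)\}$$
has norm $O(\gamma)$. So the second term is $O_P(\gamma\sqrt{k/n}+k/n)$.

The score of the irrelevant variable $f(\eta)$ therefore has modulus at least $(c_0-o_P(1))\gamma^2$. This exceeds $\lambda_1$ with probability tending to one, a contradiction. $\square$

*Proof of Theorem 3.6, part 2.* The example uses the high-dimensional bias of maximum likelihood, a phenomenon studied in [16, 19]. Let $Z$ be a random sign, independent of $G\sim N(0,I_{k-2})$. Put
$$X_1=1,\qquad X_2=Z,\qquad(X_3,\dots,X_k)=\mathbf 1\{Z=1\}G,$$
and let the other variables be independent standard normals. With $a=n^{-9/20}$, take $\beta^*=(1,-a,a,\dots,a,0,\dots,0)$.

The likelihood on $I^*$ factorizes over the groups $Z=\pm1$. The group $Z=-1$ estimates $\beta_1^*-\beta_2^*$ with error $O_P(n^{-1/2})$.

In the group $Z=1$, let $\mathbb P_+$ be the sample average, $V=(1,G)$ and $\eta=\beta^{*\prime}\mathbf X$. Let $u$ be the error in estimating $(\beta_1^*+\beta_2^*,\beta_3^*,\dots,\beta_k^*)$. As in part 1, $|u|=O_P(n^{-1/5})$. In this group $\|\eta-1\|_2=O(n^{-3/20})$, so (B.1) gives
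$$\|\mathbb P_+\phi(\eta)VV'-\phi(1)I\|=O_P(n^{-3/20}),\qquad\phi=g',\,g''.\tag{A.10}$$

For a $b\times k$ standard Gaussian matrix $\Gamma$, the Chevet–Gordon inequality [9, Theorem 3.20] gives $\mathbb E\sup_{|w|=1}|\Gamma w|_4\le(3b)^{1/4}+\sqrt k$. Hence
$$\{\mathbb P_+(u'V)^4\}^{1/2}=O_P(n^{1/10})|u|^2,\qquad\mathbb P_+|u'V|^3=o_P(1)|u|^2.$$

Write the likelihood equations as $\mathcal S=\widehat Hu+\mathcal R$, where
$$\mathcal S=\mathbb P_+V\{Y-g(\eta)\},\qquad\widehat H=\mathbb P_+g'(\eta)VV',\qquad\mathcal R=\mathbb P_+V\{g(\eta+u'V)-g(\eta)-g'(\eta)u'V\}.$$
The preceding bounds give
$$|\mathcal R|=O_P(n^{-3/10}),\qquad\mathcal R_1=\{g''(1)/2+o_P(1)\}|u|^2.$$
Given all values of $(Z,\eta,Y)$, the vector $\mathcal S$ has $k-3$ independent centred normal components with variance of order $1/n$. Thus $|\mathcal S|\ge cn^{-1/5}$, and hence $|u|\ge cn^{-1/5}$, with probability tending to one.

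Given the design, $(\widehat H^{-1}\mathcal S)_1$ is centred with variance $O_P(1/n)$. By (A.10),
$$u_1=-\mathcal R_1/g'(1)+O_P(n^{-9/20}).$$
Since $g''(1)<0$, we get $u_1\ge cn^{-2/5}$ with probability tending to one. The estimate of $\beta_2^*=-a$ equals $-a+u_1/2+O_P(n^{-1/2})$. It is therefore positive with probability tending to one. $\square$

## Appendix B

Here $\widehat{\mathbb E}$ denotes an average over $b$ independent observations.

**Lemma B.1** (Bernstein's inequality). *Suppose that $\mathbb E|Z|^p\le p!\,\nu^2\mu^{p-2}$ for all integers $p\ge2$, and let $x\ge1$. For an absolute constant $C$,*
$$|(\widehat{\mathbb E}-\mathbb E)Z|\le C(\nu\sqrt{x/b}+\mu x/b)$$
*with probability at least $1-2e^{-x}$. The same bound holds for the $L^x$ norm.*

The first statement follows from [2, Theorem 2.10], and the second follows by integrating the tail.

Assume Condition Moment, and let $|T|\le s$, $|w(\mathbf X,Y)|\le1$ and $B^2(s+x)\le b$. Apply the lemma over a $1/4$-net, of size at most $9^s$, of the unit sphere on $T$. Using $(\nu,\mu)=(1,B)$ and $(B,B^2)$ respectively, we find that each of
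$$|(\widehat{\mathbb E}-\mathbb E)w\mathbf X_T|\le C\sqrt{\frac{s+x}b},\qquad\|(\widehat{\mathbb E}-\mathbb E)w\mathbf X_T\mathbf X_T'\|\le CB\sqrt{\frac{s+x}b}\tag{B.1}$$
holds with probability at least $1-2e^{-x}$.

As in [1], integrating $g'(y+z)\ge g'(y)e^{-|z|}$ twice gives
$$\log\frac{1+e^{y+z}}{1+e^y}-g(y)z\ge g'(y)(e^{-|z|}+|z|-1)\ge\tfrac13g'(y)(z^2\wedge1).\tag{B.2}$$
Accordingly, define $\mathcal N(u)^2=\widehat{\mathbb E}\,g'(\beta^{*\prime}\mathbf X)\{(u'\mathbf X)^2\wedge1\}$.

**Lemma B.2.** *Assume both conditions with $s\ge2^{12}K/\kappa$. Let $B^2st\le cb$ and $0<B^2h^2\le\kappa/2$. With probability at least $1-\delta/4$, every $u$ with $|u|=h$ and $|u|_1\le4\sqrt Kh$ satisfies $\mathcal N(u)^2\ge\kappa h^2/4$.*

*Proof.* Put $\gamma=\sqrt\kappa/16$. For each support of size at most $s$, choose a $\gamma h$-net of the ball of radius $h$. The total number of points is at most $e^{Cst}$. Since $z^2\wedge1\ge z^2-z^4$, each net point $v$ satisfies
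$$\mathbb E\mathcal N(v)^2\ge\kappa|v|^2-B^2|v|^4/2\ge3\kappa|v|^2/4.$$
By Lemma B.1, (B.1) and union bounds, the following hold with probability at least $1-\delta/4$: $\mathcal N(v)^2\ge\kappa|v|^2/2$ at all net points, and $\widehat{\mathbb E}(w'\mathbf X)^2\le4|w|^2$ for all $s$-sparse $w$.

Split $u$ into blocks $u^1,u^2,\dots$ of $s$ coordinates, in decreasing order of modulus. Then $\sum_{i\ge2}|u^i|\le|u|_1/\sqrt s\le\gamma h$. Let $v$ be a net point on the same coordinates as $u^1$ and within $\gamma h$ of it. Since
$$|\mathcal N(u)-\mathcal N(v)|\le\tfrac12\{\widehat{\mathbb E}((u-v)'\mathbf X)^2\}^{1/2}\le2\gamma h,$$
we get $\mathcal N(u)\ge\sqrt{\kappa/2}\,(1-2\gamma)h-2\gamma h\ge\sqrt\kappa\,h/2$. $\square$

**Lemma B.3.** *For $j,q\ge1$ and $\Lambda\ge0$,*
$$\alpha_j\ge(1-\kappa/8)\alpha_{j-1},\qquad\sum_{j>\Lambda}\alpha_j\le\frac{32}\kappa\rho^\Lambda,\qquad\sum_{\substack{j_1+\dots+j_q=j\\ j_i\ge1}}\alpha_{j_1}\cdots\alpha_{j_q}\le A^{q-1}\alpha_j.$$

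*Proof.* Put $j_0=32/\kappa$. Then $\alpha_j/\alpha_{j-1}\ge\rho(1-2/j_0)\ge1-\kappa/8$. The second bound follows from $\sum_{j\ge1}(1+j/j_0)^{-2}\le j_0$.

For $q=2$, one of $j_1,j_2$ is at least $j/2$. The sum is therefore at most $2\rho^j\cdot4(1+j/j_0)^{-2}j_0=A\alpha_j$. Induction on $q$ completes the proof. $\square$
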